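\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{{\mathbb R^n_+}}
\newcommand{\Bd}{{\partial\mathbb R^n_+}}
\newcommand{\W}{W_{\mu_n}(\mathbb R^n_+)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Onofri trace inequality by transport on the boundary]{The sharp Onofri trace inequality and its Liouville equation by mass transport on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the sharp Onofri trace inequality of Dou, Han, Yuan and Zhou on $\Hs$ $(n\ge2)$, including all cases of equality in the full weighted Sobolev space. A Knothe map between two densities on the boundary divides the half space into rays, and on each ray the inequality reduces to the inequality of arithmetic and geometric means. Neither the sharp Sobolev trace inequality nor the Euler-Lagrange equation is used. By a separate argument, a Knothe map and two Pohozaev identities also classify all finite mass solutions of the associated quasi-linear Liouville equation, without second derivatives and without sharp pointwise asymptotics.
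\end{abstract}
\maketitle

\noindent\textbf{Keywords} Onofri trace inequality, extremal function, Knothe map, quasi-linear Liouville equation, Pohozaev identity

\noindent\textbf{Mathematics Subject Classification (2020).} 26D10, 35B53, 35J66, 35J92, 49Q22.

\tableofcontents

\section{\textbf{Introduction}}

Onofri type inequalities are the exponential endpoints of the sharp Sobolev inequalities, and their extremal functions solve equations of Liouville type. Recently, Dou, Han, Yuan and Zhou \cite{DHYZ} found the sharp trace inequality of this kind on $\Hs$ and determined its extremal functions by classifying the solutions of a Neumann problem for the $n$-Laplacian. The purpose of this paper is to give short proofs of their results. We begin with the background.

\subsection{Onofri inequality and Liouville equation}
Onofri \cite{O} proved the sharp exponential inequality on $\mathbb S^2$. Del Pino and Dolbeault \cite{PD} extended its Euclidean form to $\R^n$ by a limiting argument. Later, Agueh, Boroushaki and Ghoussoub \cite{ABG} obtained this extension by mass transport, and Borgia, Cingolani and Mancini \cite{BCM} carried it over to a weighted Sobolev space.

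The corresponding equation is $-\Delta_nu=e^u$ in $\R^n$. Its finite mass solutions were classified by Chen and Li \cite{CL} for $n=2$ and by Esposito \cite{E} for all $n$. Following Chanillo and Kiessling \cite{CK}, Esposito used a Pohozaev identity to force equality in the isoperimetric inequality.

\subsection{Onofri trace inequality and the known proofs}
For $n=2$ the trace inequality is conformally equivalent to the Lebedev-Milin inequality on the disk, see Osgood, Phillips and Sarnak \cite{OPS}. Planar Liouville equations with Neumann boundary were treated by Li and Zhu \cite{LZ} and Ou \cite{Ou}, and recently on the disk by Cai and Shouman \cite{CS} with a $P$-function.

For general $n$, the inequality is derived in \cite{DHYZ} by letting $p\to n$ in the sharp $L^p$ Sobolev trace inequality of Nazaret \cite{N} (see also \cite{MN}). The cases of equality are lost in this limit and are recovered from the Euler-Lagrange equation. That step takes most of \cite{DHYZ}. It involves Brezis-Merle and Harnack estimates, blow-down and barrier arguments, second order estimates for regularized equations, and a Serrin-Zou identity in the manner of Zhou \cite{Z}. Subsequently, Dai, Gui, Hu and Peng \cite{DGHP} treated the equation with an interior source and remarked that their method covers the equation of \cite{DHYZ}. Their proof also relies on sharp pointwise asymptotics and second order regularity.

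\subsection{Main results}
Let $n\ge2$, $x=(x',t)\in\Hs=\R^{n-1}\times(0,\infty)$, $\sigma_{n-1}=|\mathbb S^{n-1}|$ and
\[
\mu_n(x)=\frac{2}{\sigma_{n-1}\big(|x'|^2+(1+t)^2\big)^{n/2}}.
\]
Then $\mathrm d\mu_n:=\mu_n(x',0)\dd x'$ is a probability measure on $\Bd$. For $X,Y\in\R^n$ put
\[
R_n(X,Y)=|X+Y|^n-|X|^n-n|X|^{n-2}X\cdot Y,\qquad K_n(x,Y)=R_n(\nabla\log\mu_n(x),Y).
\]
Let $\W$ be the space of weakly differentiable functions $w$ for which
\[
\|w\|_{\mu_n}=\int_\Bd|w|\dd\mu_n+\|\nabla w\|_{L^n(\Hs)}+\Big(\int_\Hs|\nabla w|^2|\nabla\log\mu_n|^{n-2}\dd x\Big)^{1/2}
\]
is finite, boundary values being traces. The main theorem of \cite{DHYZ} is the following.

\begin{theorem}\label{thm1}
Let $\alpha_n=2/(n^n\sigma_{n-1})$. Every $w\in\W$ satisfies
\begin{equation}\label{onofri}
\log\int_\Bd e^w\dd\mu_n-\int_\Bd w\dd\mu_n\le\alpha_n\int_\Hs K_n(x,\nabla w)\dd x,
\end{equation}
and $\alpha_n$ cannot be decreased. The functions giving equality are exactly
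\begin{equation}\label{extremal}
w(x)=\log\frac{\lambda\big(|x'|^2+(1+t)^2\big)^{n/2}}{\big(|x'-x_0'|^2+(t+\lambda)^2\big)^{n/2}}+\tilde C,
\qquad \lambda>0,\ x_0'\in\R^{n-1},\ \tilde C\in\R.
\end{equation}
\end{theorem}

Our proof does not pass through the Euler-Lagrange equation, which after normalization is
\begin{equation}\label{pde}
\begin{cases}
-\Delta_nu=0&\text{in }\Hs,\\
|\nabla u|^{n-2}\partial_tu=-e^u&\text{on }\Bd.
\end{cases}
\end{equation}
However, the classification theorem of \cite{DHYZ} also applies to solutions not known to be minimizers, so we give a simpler proof of it as well.

\begin{definition}
A weak solution of \eqref{pde} is a function $u\in W^{1,n}_{\rm loc}(\overline\Hs)$ such that
\begin{equation}\label{weak}
\int_\Hs|\nabla u|^{n-2}\nabla u\cdot\nabla\varphi\dd x=\int_\Bd e^u\varphi\dd x'
\end{equation}
for all bounded $\varphi\in W^{1,n}(\Hs)$ with bounded support.
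\end{definition}

\begin{theorem}\label{thm2}
If $u$ is a weak solution of \eqref{pde} and
\begin{equation}\label{mass}
\int_\Hs e^{\frac n{n-1}u}\dd x+\int_\Bd e^u\dd x'<\infty,
\end{equation}
then there are $\lambda>0$ and $x_0'\in\R^{n-1}$ such that
\begin{equation}\label{bubble}
u(x)=\log\frac{n^{n-1}\lambda}{\big(|x'-x_0'|^2+(t+\lambda)^2\big)^{n/2}}.
\end{equation}
\end{theorem}

The idea for Theorem \ref{thm1} is to transport mass on the boundary only. Let $S$ be the Knothe map from $\mathrm d\mu_n$ to the normalized measure $e^w\dd\mu_n$. The rays starting at $(S(y),0)$ in the directions $(y,1)$ fill $\Hs$ without overlap. In these coordinates the deficit in \eqref{onofri} dominates the integral of an explicit nonnegative function, whose vanishing determines $\nabla w$. For Theorem \ref{thm2}, two Pohozaev identities force equality in the boundary version of the same estimate. They require the behavior of $\nabla u$ at infinity only on average.

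\begin{remark}
\normalfont
(i) The proof of Theorem \ref{thm1} uses only measure theory and basic facts about Sobolev functions. The proof of Theorem \ref{thm2} uses in addition the usual embeddings, without sharp constants, and the classical local regularity results stated in Section \ref{sec3}. No result of \cite{DHYZ} is used.

(ii) Combining a triangular map with the inequality of arithmetic and geometric means is due to Knothe \cite{K}, and to Gromov \cite{MS} for the isoperimetric inequality. Moving mass along straight lines is McCann's displacement interpolation \cite{M}. The closest transport proofs of sharp inequalities are \cite{CNV,N,MN,ABG}; they transport an $n$-dimensional density, whereas we transport an $(n-1)$-dimensional one and treat $t$ as time.

(iii) The plan for Theorem \ref{thm2} is modeled on \cite{CK,E}. Both Pohozaev identities occur in \cite{DHYZ}, and the one for vertical translations goes back to \cite{Z}. Truncation and capacity estimates related to those of Sections \ref{sec3} and \ref{sec4} are also used in \cite{DHYZ}.
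\end{remark}

Section \ref{sec2}, with the approximation lemma of Appendix \ref{app}, contains the whole proof of Theorem \ref{thm1}. Sections \ref{sec3}--\ref{sec5} concern Theorem \ref{thm2} only. They treat regularity, the estimates at infinity and the classification, in this order.

Throughout, we identify $\Bd$ with $\R^N$ and write
\begin{gather*}
N=n-1,\qquad q=n/N,\qquad c=2/\sigma_{n-1},\qquad a(X)=|X|^{n-2}X,\\
\jb y=(1+|y|^2)^{1/2},\qquad m(y)=\mu_n(y,0)=c\jb y^{-n},\qquad U=\log\mu_n.
\end{gather*}
The gradient in $x'$ is $\nabla'$. For $R>1$ we set $B_R^+=\{x\in\Hs:|x|<R\}$, $\Omega_R=B_R^+\setminus B_1^+$ and
\[
\zeta_R=\min\{1,(2-|x|/R)_+\},\qquad \eta_R=\min\{1,(1-\log|x|/\log R)_+\}.
\]
We use the elementary inequalities
\begin{gather}
(a(X)-a(Y))\cdot(X-Y)\ge2^{2-n}|X-Y|^n,\label{mono}\\
2^{2-n}|Y|^n\le R_n(X,Y)\le C\big(|Y|^n+|X|^{n-2}|Y|^2\big).\label{Rn}
\end{gather}
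The first is standard. The second follows from it, the mean value theorem and the formula $R_n(X,Y)=n\int_0^1(a(X+sY)-a(X))\cdot Y\dd s$.

\section{\textbf{Sharp Onofri trace inequality and its extremal functions}}\label{sec2}

\subsection{The Knothe map}
Call a Borel map $S:\R^N\to\R^N$ \emph{triangular} if each $S_i$ depends only on $y_1,\dots,y_i$ and is, as a function of $y_i$, a locally absolutely continuous increasing bijection of $\R$. Such a map is bijective. Substituting successively in $y_N,\dots,y_1$ gives
\begin{equation}\label{subst}
\int_{\R^N}F(S(y))\prod_i\partial_iS_i(y)\dd y=\int_{\R^N}F\dd x'\qquad\text{for Borel }F\ge0.
\end{equation}
If $S$ is triangular, so is $y\mapsto S(y)+ty$ for every $t\ge0$. We recall the construction of \cite{K}.

\begin{lemma}\label{knothe}
Let $g,f$ be a.e.\ positive probability densities on $\R^N$. There is a triangular map $S$ which pushes $g\dd y$ forward to $f\dd x'$ and satisfies
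\[
g=f(S)\prod_i\partial_iS_i\quad\text{a.e.}
\]
If $\log g$ and $\log f$ are uniformly continuous, then $S$ is continuous.
\end{lemma}

\begin{proof}
Let $f_i(x_1,\dots,x_i)$ be the marginal of $f$ in the first $i$ variables, $f_0=1$, and $p_i=f_i/f_{i-1}$. For a.e.\ $(x_1,\dots,x_{i-1})$, the function $p_i$ is an a.e.\ positive probability density in $x_i$. On the exceptional set, replace it by a Gaussian density. Let $F_i$ be its distribution function in $x_i$. Define $r_i$ and $G_i$ from $g$ in the same way, and determine $S_1,\dots,S_N$ successively by
\[
F_i(S_1,\dots,S_i)=G_i(y_1,\dots,y_i).
\]
In their last variable, $F_i$ and $G_i$ are absolutely continuous bijections $\R\to(0,1)$ with a.e.\ positive derivative, so their inverses are locally absolutely continuous. Compositions of increasing locally absolutely continuous functions have the same property. Hence $S$ is triangular and $p_i(S_1,\dots,S_i)\partial_iS_i=r_i$ a.e. Since $\prod p_i=f$ and $\prod r_i=g$ a.e., the first assertion follows by multiplying these equations and using \eqref{subst}.

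A bound $e^{-\varepsilon}f\le f(\cdot+z)\le e^\varepsilon f$ passes to the marginals, and with $2\varepsilon$ in place of $\varepsilon$ to $p_i$ and $F_i$. Under the last hypothesis there is therefore no exceptional set, and $F_i,G_i$ are continuous. By strict monotonicity, so is $S$.
\end{proof}

The coordinates can be used in any order in this construction. This freedom will settle the cases of equality.

\subsection{Onofri trace inequality with a remainder}
Define
\[
E(w)=\alpha_n\int_\Hs K_n(x,\nabla w)\dd x+\int_{\R^N}w\dd\mu_n,
\]
so that \eqref{onofri} reads $\log\int e^w\dd\mu_n\le E(w)$. This inequality is unchanged when a constant is added to $w$.

\begin{lemma}\label{strip}
Let $\phi\in C^1(\overline\Hs)$ satisfy $|\nabla\phi|=O(|x|^{-2})$ and $\phi\to\phi_\infty\in\R$ as $|x|\to\infty$. Then $\phi\in\W$ and
\[
E(\phi)=\phi_\infty+\lim_{L\to\infty}\Big(\alpha_n\int_{\{0<t<L\}}|\nabla(U+\phi)|^n\dd x-\log(1+L)\Big).
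\]
\end{lemma}

\begin{proof}
The first assertion holds because $|\nabla U|\le C/(1+|x|)$. In the coordinates $x=((1+t)y,t)$ we have
\[
\alpha_n|\nabla U|^n\dd x=\frac{\mathrm dt}{1+t}\dd\mu_n(y),\qquad
-n\alpha_n\,a(\nabla U)\dd x=(y,1)\dd t\dd\mu_n(y).
\]
So the last two terms of $\alpha_nK_n(x,\nabla\phi)$, integrated over $\{0<t<L\}$, give
\[
-\log(1+L)+\int_{\R^N}\big[\phi((1+L)y,L)-\phi(y,0)\big]\dd\mu_n(y).
\]
Now let $L\to\infty$.
\end{proof}

Fix $w\in\W$ with
\begin{equation}\label{normal}
\int_{\R^N}e^w\dd\mu_n=1,\qquad\int_{\R^N}|w|e^w\dd\mu_n<\infty.
\end{equation}
Let $S$ be the map of Lemma \ref{knothe} for $g=m$ and $f=e^{w(\cdot,0)}m$. For $t>0$ put
\[
\Phi(y,t)=(S(y)+ty,t),\quad D=\prod_i(t+\partial_iS_i),\quad J=\Big(\prod_i\partial_iS_i\Big)^{1/N},\quad\tau=t+J.
\]
The map $\Phi$ is a bijection of $\Hs$, and by \eqref{subst} it transforms $\mathrm dx$ into $D\dd y\dd t$. In particular $\Phi$ and $\Phi^{-1}$ preserve null sets. For $\phi\in\W$ define
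\[
\delta_\phi(y,t)=\frac{\jb y^n|\xi|^n}{n^n}\,D+\xi\cdot(y,1)+\frac N\tau,\qquad\text{where }\xi=\nabla(U+\phi)(\Phi(y,t)).
\]
Apply the inequality of arithmetic and geometric means to the numbers $t/(t+\partial_iS_i)$ and to the numbers $\partial_iS_i/(t+\partial_iS_i)$, and add. This gives $D\ge\tau^N$, with equality only if all $\partial_iS_i$ coincide. Hence, with $z=\tau\jb y|\xi|/n$,
\[
\delta_\phi\ge\frac{z^n-nz+n-1}{\tau}\ge0.
\]
If $\delta_\phi=0$, then $z=1$, $D=\tau^N$, and $\xi$ is a negative multiple of $(y,1)$. That is,
\begin{equation}\label{zero}
\delta_\phi=0\quad\Longrightarrow\quad\partial_1S_1=\dots=\partial_NS_N=J\quad\text{and}\quad\xi=-\frac{n\,(y,1)}{\tau\jb y^2}.
\end{equation}

\begin{proposition}\label{remainder}
If $w\in\W$ satisfies \eqref{normal}, then
\[
E(w)\ge\int_{\R^N}\int_0^\infty\delta_w\dd t\dd\mu_n(y)\ge0.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Integrability. The Jacobian equation for $S$ says that
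\begin{equation}\label{logJ}
N\log J=\log m(y)-\log m(S)-w(S,0).
\end{equation}
By Young's inequality $be^w\le we^w+e^b$ with $b=\frac12\log\jb{x'}$,
\[
\int\log\jb S\dd\mu_n=\int e^w\log\jb{x'}\dd\mu_n\le2\int\big(we^w+\jb{x'}^{1/2}\big)\dd\mu_n<\infty.
\]
Together with \eqref{normal} and \eqref{logJ}, this shows that $\log\jb y$, $\log\jb S$, $w(S,0)$ and $\log J$ belong to $L^1(\mathrm d\mu_n)$.

\textbf{Step 2.} We show that, for $\phi\in C_c^\infty(\overline\Hs)$,
\begin{equation}\label{identity}
\int_{\R^N}\int_0^\infty\delta_\phi\dd t\dd\mu_n=E(\phi)+\int_{\R^N}(w-\phi)f\dd x'.
\end{equation}
Take $L$ so large that $\phi=0$ for $t\ge L$. In the first term of $\delta_\phi$, use $m(y)\jb y^n/n^n=\alpha_n$ and change variables. The second term is the $t$-derivative of $(U+\phi)\circ\Phi$. Thus
\begin{align*}
\int\!\!\int_0^L\delta_\phi\dd t\dd\mu_n={}&\alpha_n\int_{\{0<t<L\}}|\nabla(U+\phi)|^n\dd x\\
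&+\int\Big[U(S+Ly,L)-\log m(S)-\phi(S,0)+N\log\frac{L+J}J\Big]\dd\mu_n.
\end{align*}
By \eqref{logJ} and $U(x',L)=\log m\big(\frac{x'}{1+L}\big)-n\log(1+L)$, the bracket equals
\[
-\log(1+L)+(w-\phi)(S,0)+\Big\{\log m\Big(\frac{S+Ly}{1+L}\Big)-\log m(y)+N\log\frac{L+J}{L+1}\Big\}.
\]
The expression in braces tends to $0$ as $L\to\infty$. Its absolute value is at most $n\log\jb S+n\log\jb y+N|\log J|$, which is integrable by Step 1. Dominated convergence and Lemma \ref{strip} give \eqref{identity}.

\textbf{Step 3.} Keeping $S$ fixed, apply \eqref{identity} to the approximations $\phi_k$ of $w$ from Lemma \ref{density}. The right side tends to $E(w)$, and $0\le\delta_{\phi_k}\to\delta_w$ a.e. Fatou's lemma finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\textbf{Step 1.} The inequality. A bounded $w\in\W$ satisfies \eqref{normal} after adding a constant, so \eqref{onofri} follows from Proposition \ref{remainder}. For general $w$, the truncations $w_k=\max\{-k,\min\{w,k\}\}$ satisfy $K_n(x,\nabla w_k)\le K_n(x,\nabla w)$ and converge to $w$ in $L^1(\mathrm d\mu_n)$. Fatou's lemma gives \eqref{onofri}.

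Applied to $2w$, the inequality yields $\int e^{2w}\dd\mu_n<\infty$. Hence \emph{every} $w\in\W$ satisfies \eqref{normal} after adding a constant.

\textbf{Step 2.} Optimality. Let $w$ be given by \eqref{extremal} with $\tilde C=0$. Then $|\nabla w|=O(|x|^{-2})$, $w\to\log\lambda$ at infinity, and
\[
(U+w)(x)=U\Big(\frac{x'-x_0'}\lambda,\frac t\lambda\Big)-N\log\lambda.
\]
Therefore $\int e^w\dd\mu_n=1$. By Lemma \ref{strip}, $w\in\W$ and
\[
E(w)=\log\lambda+\lim_{L\to\infty}\log\frac{1+L/\lambda}{1+L}=0.
\]
So equality holds in \eqref{onofri}. For $\lambda\ne1$ the right side of \eqref{onofri} is positive by \eqref{Rn}, and thus $\alpha_n$ cannot be decreased.

\textbf{Step 3.} There are no other extremal functions. Let $w$ give equality. Normalize it by \eqref{normal} and put $u=U+w$. By Proposition \ref{remainder}, $\delta_w=0$ a.e. Regard $y$ and $\tau$ as functions of $x=\Phi(y,t)$. Then \eqref{zero} gives, a.e.\ in $\Hs$,
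\begin{equation}\label{gradu}
\nabla u=-\frac{n\,(y,1)}{\tau\jb y^2},\qquad\text{hence}\qquad y=\frac{\nabla'u}{\partial_tu},\quad\tau=-\frac{n\,\partial_tu}{|\nabla u|^2}.
\end{equation}
The functions $y(x)$ and $\tau(x)$ are thus determined by $u$, whichever order of the coordinates is used to construct $S$.

Choose an order which starts with the $i$-th coordinate. The $i$-th component of $S$ is then a function $s_i$ of $y_i$ alone, increasing and locally absolutely continuous. By the definition of $\Phi$ and \eqref{zero},
\begin{equation}\label{onevar}
x_i=s_i(y_i)+ty_i,\qquad\tau=t+s_i'(y_i)\qquad\text{a.e.},\quad i=1,\dots,N.
\end{equation}
The first equation defines $y_i$ as a locally Lipschitz function of $(x_i,t)\in\R\times(0,\infty)$, since monotonicity gives $t|y_i-\tilde y_i|\le|x_i-\tilde x_i|+|t-\tilde t|\,|\tilde y_i|$ for any two solutions. Differentiating it, we get $\partial y_i/\partial x_i=1/\tau$ and $\partial y_i/\partial t=-y_i/\tau$ a.e. With \eqref{gradu}, this yields
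\begin{equation}\label{final}
\nabla\big(u+n\log\jb y\big)=-\frac{n\,(y,1)}{\tau\jb y^2}+\frac{n\,(y,-|y|^2)}{\tau\jb y^2}=\Big(0,-\frac n\tau\Big).
\end{equation}
So the locally Sobolev function $u+n\log\jb y$ depends only on $t$, and then so does $\tau$. By the second equation in \eqref{onevar}, all the $s_i'$ are a.e.\ equal to one constant $\lambda>0$. Hence $\tau=t+\lambda$ and $y=(x'-x_0')/(t+\lambda)$ for some $x_0'\in\R^N$. Integrating \eqref{final}, we obtain
\[
u=-n\log\big((t+\lambda)\jb y\big)+C=-\frac n2\log\big(|x'-x_0'|^2+(t+\lambda)^2\big)+C
\]
with $C\in\R$. Thus $w=u-U$ has the form \eqref{extremal}. \qed

\section{\textbf{Regularity}}\label{sec3}

In Sections \ref{sec3}--\ref{sec5}, $u$ is a weak solution of \eqref{pde} satisfying \eqref{mass}. Constants may depend on $u$, and
\[
Z=\int_\Bd e^u\dd x'.
\]
We quote three classical local results.
\begin{itemize}
\item[(a)] (Trudinger \cite{Tr}.) If $v\in W^{1,n}(B_R^+)$, then $e^{p|v|}\in L^1(B_R^+)$ for all $p<\infty$.
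\item[(b)] (Serrin \cite{S}.) If $v\in W^{1,n}_{\rm loc}(\R^n)$ solves $\dv(a(\nabla v)+F)=0$, where $F\in L^p_{\rm loc}$ for all $p<\infty$, then $v$ is locally H\"older continuous.
\item[(c)] (Tolksdorf \cite{To} in the interior, Lieberman \cite{L} at the boundary.) A bounded weak solution of $\Delta_nv=0$ in $B_{2R}^+$, whose conormal data on the flat boundary are H\"older continuous, belongs to $C^1(\overline{B_R^+})$.
\end{itemize}

\begin{lemma}
We have $u\in C^1(\overline\Hs)$.
\end{lemma}

\begin{proof}
By (a) and H\"older's inequality, $e^{pu}\in W^{1,1}(B_R^+)$ for all $p,R>1$. Taking traces, $g=e^{u(\cdot,0)}$ lies in $L^p_{\rm loc}(\R^N)$ for all $p<\infty$. Since $\int_\Bd g\varphi\dd x'=-\int_\Hs g(x')\partial_t\varphi\dd x$, the even extension of $u$ solves the equation in (b) with $F=\operatorname{sgn}(t)g(x')e_n$. So $u$ and $g$ are locally H\"older continuous, and (c) applies.
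\end{proof}

\begin{proposition}\label{levels}
We have $\int_\Bd e^{qu}\dd x'<\infty$. Moreover, for all $s\in\R$ and $\ell>0$,
\begin{equation}\label{level}
\int_{\{s<u<s+\ell\}}|\nabla u|^n\dd x\le Z\ell,\qquad\int_{\{u>s\}}|\nabla u|^n\dd x\le Z|s|+C,
\end{equation}
where $C$ is independent of $s$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Truncations of $u$ are admissible in \eqref{weak}. Let $\psi(r)=(1-e^{-(r-s)/N})_+$. On $\{u>s\}$ the function $\psi'(u)^{-N}=N^Ne^{u-s}$ is integrable, by \eqref{mass}. Testing with $\zeta_R^n\psi(u)$ and using Young's inequality, we get
\[
\frac12\int_{\{u>s\}}\zeta_R^n\psi'(u)|\nabla u|^n\dd x\le Z+CR^{-n}\int_{\{u>s\}}\psi'(u)^{-N}\dd x.
\]
Let $R\to\infty$. It follows that $|\nabla u|^N\le\psi'(u)|\nabla u|^n+\psi'(u)^{-N}$ is integrable on $\{u>s\}$. Now test with $\zeta_Rv_{s,\ell}$, where $v_{s,\ell}=\min\{(u-s)_+,\ell\}$. The term containing $\nabla\zeta_R$ tends to zero, so
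\begin{equation}\label{trunc}
\int_{\{s<u<s+\ell\}}|\nabla u|^n\dd x=\int_\Bd e^uv_{s,\ell}\dd x'.
\end{equation}
This gives the first bound in \eqref{level}.

\textbf{Step 2.} Decay of the level sets. For $k\in\mathbb N$ let $V_k$ and $A_k$ be the measures of $\{u>k\}$ in $\Hs$ and in $\Bd$. They are finite by \eqref{mass}. The Sobolev and trace inequalities in $W^{1,1}(\Hs)$, H\"older's inequality and \eqref{trunc} give
\[
V_{k+1}^{1/q}+A_{k+1}\le C\int_\Hs|\nabla v_{k,1}|\dd x\le C\Big(\int_{\Bd\cap\{u>k\}}e^u\dd x'\Big)^{1/n}V_k^{1/q}.
\]
The coefficient of $V_k^{1/q}$ tends to zero. Hence $V_k$, and then $A_k$, decay faster than any exponential. Since $e^{qu}\le e^u$ where $u\le0$, both $e^{qu}$ and $e^uu_+$ are integrable on $\Bd$. Finally, let $\ell\to\infty$ in \eqref{trunc} and use $(u-s)_+\le u_++|s|$.
\end{proof}

\section{\textbf{Asymptotic estimates}}\label{sec4}

\subsection{Averaged behavior of $\nabla u$ at infinity}
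Put $\beta=(cZ)^{1/N}$ and $\Gamma(x)=-\beta x/|x|^2$. The unit hemisphere has area $1/c$, so
\begin{equation}\label{Gamma}
\int_{\Omega_R}|\Gamma|^n\dd x=\beta Z\log R,\qquad\nabla\eta_R=\frac{\Gamma}{\beta\log R}\quad\text{in }\Omega_R.
\end{equation}

\begin{proposition}\label{asymp}
As $R\to\infty$,
\begin{gather}
\int_{B_R^+}|\nabla u|^n\dd x\le(\beta Z+o(1))\log R,\label{growth}\\
\int_{\Omega_R}(|\nabla u|+|\Gamma|)^N|\nabla u-\Gamma|\dd x=o(\log R).\label{average}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Proof of \eqref{growth}. Let $b(r)$ be the minimum of $u$ on the closed hemisphere $\Sigma_r=\{|x|=r,\ t\ge0\}$. Testing \eqref{weak} with $(b(r)-u)_+$, extended by zero outside $B_r^+$, shows that $u\ge b(r)$ in $B_r^+$. Thus $b$ is nonincreasing, and $b(r)\to-\infty$ by \eqref{mass}.

For large $R$ let $\ell=b(1)-b(R)$ and $v=v_{b(R),\ell}$. Then $v=\ell$ on $\Sigma_1$, $v$ vanishes somewhere on each $\Sigma_r$ with $r\ge R$, and $\int_\Hs|\nabla v|^n\le Z\ell$ by \eqref{level}. Choose $r\in(R,2R)$ with $r\int_{\Sigma_r}|\nabla v|^n\le Z\ell/\log2$. Since $\Sigma_r$ has dimension less than $n$, Morrey's inequality gives $v\le C\ell^{1/n}$ on $\Sigma_r$. Hence, for a.e.\ $\omega\in\Sigma_1$,
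\[
(\ell-C\ell^{1/n})_+^n\le\Big(\int_1^r|\nabla v(\rho\omega)|\dd\rho\Big)^n\le(\log r)^N\int_1^r|\nabla v(\rho\omega)|^n\rho^N\dd\rho.
\]
Integration in $\omega$ gives $(\ell-C\ell^{1/n})_+^n\le cZ\ell\,(\log2R)^N$. Since $\ell\to\infty$, we conclude that $\ell\le(\beta+o(1))\log R$. The second bound in \eqref{level}, with $s=b(R)-1$, now yields \eqref{growth}.

\textbf{Step 2.} Proof of \eqref{average}. Testing \eqref{weak} with $\eta_R$ gives
\[
\int_{\Omega_R}a(\nabla u)\cdot\Gamma\dd x=(\beta Z+o(1))\log R.
\]
By \eqref{Rn} with $X=\nabla u$ and $Y=\Gamma-\nabla u$, together with \eqref{Gamma} and \eqref{growth},
\[
2^{2-n}\int_{\Omega_R}|\nabla u-\Gamma|^n\dd x\le\int_{\Omega_R}\big(|\Gamma|^n+N|\nabla u|^n-n\,a(\nabla u)\cdot\Gamma\big)\dd x\le o(\log R),
\]
because $1+N-n=0$. H\"older's inequality gives \eqref{average}.
\end{proof}

\subsection{Two Pohozaev identities}

\begin{proposition}\label{poho}
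We have $\beta=n$, that is, $cZ=n^N$. Moreover, $|\nabla u|\in L^n(\Bd)$ and
\begin{equation}\label{vertical}
\int_\Bd\big(|\nabla u|^n+ne^u\partial_tu\big)\dd x'=0.
\end{equation}
\end{proposition}

\begin{proof}
Consider the trace-free matrix $P(X)=|X|^nI-n\,a(X)\otimes X$. By convexity, $u$ minimizes the $n$-energy under compactly supported perturbations in $\Hs$. Differentiating the energy of $u\circ(\mathrm{id}+\varepsilon\xi)^{-1}$ at $\varepsilon=0$, after changing variables, gives $\int P(\nabla u):\nabla\xi\dd x=0$ for $\xi\in C_c^\infty(\Hs;\R^n)$. By mollification this holds for Lipschitz fields with compact support in $\Hs$.

Now let $\xi$ be Lipschitz with compact support in $\overline\Hs$. Apply the identity to $\min\{1,(t/\varepsilon-1)_+\}\,\xi$ and let $\varepsilon\to0$. As $u\in C^1(\overline\Hs)$, the boundary condition holds pointwise, and we obtain
\begin{equation}\label{stress}
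\int_\Hs P(\nabla u):\nabla\xi\dd x=-\int_\Bd\big(|\nabla u|^n\xi_n+ne^u\nabla u\cdot\xi\big)\dd x'.
\end{equation}

\textbf{Step 1.} Take $\xi=\eta_Rx$. By \eqref{average} and \eqref{Gamma}, the left side of \eqref{stress} is
\[
-\frac1{\log R}\int_{\Omega_R}\frac{P(\nabla u)x\cdot x}{|x|^2}\dd x=\frac N{\log R}\int_{\Omega_R}|\Gamma|^n\dd x+o(1)=N\beta Z+o(1).
\]
The right side is $n\int_\Bd e^u(N\eta_R+x'\cdot\nabla'\eta_R)\dd x'=nNZ+o(1)$. Hence $\beta=n$.

\textbf{Step 2.} Take $\xi=\zeta_Re_n$. By \eqref{growth},
\[
\int_\Bd\zeta_R\big(|\nabla u|^n+ne^u\partial_tu\big)\dd x'=O(R^{-1}\log R).
\]
We have $ne^u|\partial_tu|\le\frac12|\nabla u|^n+Ce^{qu}$, and $e^{qu}\in L^1(\Bd)$ by Proposition \ref{levels}. Letting $R\to\infty$, we get first $|\nabla u|\in L^n(\Bd)$ and then \eqref{vertical}.
\end{proof}

\section{\textbf{Classification}}\label{sec5}

\subsection{The boundary values}

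\begin{proposition}\label{boundary}
Formula \eqref{bubble} holds on $\Bd$ for some $\lambda>0$ and $x_0'\in\R^N$.
\end{proposition}

\begin{proof}
All functions and integrals in this proof are taken on $\Bd=\R^N$. Since $\nabla'u\in L^n(\R^N)$ and $n>N$, Morrey's inequality shows that $u$ is uniformly continuous. As $e^u$ is integrable, $u\to-\infty$ at infinity.

Let $T$ be the continuous map of Lemma \ref{knothe} for $g=e^u/Z$ and $f=m$, and write $\dv T=\sum_i\partial_iT_i$. Define the continuous functions
\begin{equation}\label{j}
j=\frac1n\big(e^u\jb T^n\big)^{1/N},\qquad X=-\frac{nj\,(T,1)}{\jb T^2}.
\end{equation}
Because $cZ=n^N$, the Jacobian equation reads $\prod_i\partial_iT_i=j^N$. Consequently
\begin{equation}\label{X}
\dv T\ge Nj\quad\text{a.e.},\qquad a(X)=-e^u(T,1),\qquad|X|^n=nje^u.
\end{equation}

\textbf{Step 1.} We show that
\begin{equation}\label{parts}
\int e^u\dv T=-\int e^u\,T\cdot\nabla'u,
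\end{equation}
both integrals being absolutely convergent. For $\varepsilon>0$ the function $\chi=(1-\varepsilon e^{-u})_+$ has compact support. Integration by parts along coordinate lines gives
\[
\int\chi^ne^u\dv T=-\int\chi^N\big(\chi+n(1-\chi)\big)e^u\,T\cdot\nabla'u.
\]
By \eqref{X}, this implies $\frac Nn\int\chi^n|X|^n\le n\int\chi^N|X|^N|\nabla u|$, and so $\|\chi X\|_{L^n}\le C\|\nabla u\|_{L^n}$. Letting $\varepsilon\to0$, we find $X\in L^n$. Hence $e^u|T||\nabla u|\le|X|^N|\nabla u|$ is integrable, and \eqref{parts} follows by monotone and dominated convergence.

\textbf{Step 2.} By \eqref{X},
\[
R_n(X,\nabla u-X)+ne^u(\dv T-Nj)=\big(|\nabla u|^n+ne^u\partial_tu\big)+ne^u\big(T\cdot\nabla'u+\dv T\big).
\]
The right side has integral zero, by \eqref{vertical} and \eqref{parts}. Both terms on the left are nonnegative, so they vanish. Therefore $\nabla u=X$ and $\partial_1T_1=\dots=\partial_NT_N=j$ a.e.

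In particular $T=\nabla'u/\partial_tu$, whichever order of the coordinates is used in Lemma \ref{knothe}. Starting with the $i$-th coordinate, we see that $T_i$ depends only on $x_i$. Thus $T$ is $C^1$ with Jacobian matrix $jI$, and by \eqref{j}
\[
N\,\nabla'\log j=\nabla'u+\frac{nj\,T}{\jb T^2}=0.
\]
So $j=1/\lambda$ is constant and $T=(x'-x_0')/\lambda$. Solving \eqref{j} for $u$ gives \eqref{bubble} at $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $u_*$ be the function \eqref{bubble} with the parameters of Proposition \ref{boundary}, and let $x_0=(x_0',-\lambda)$. Since $a(\nabla u_*)=-n^N(x-x_0)/|x-x_0|^n$, the function $u_*$ solves \eqref{pde}, and it satisfies \eqref{mass}. So \eqref{average} holds for both $u$ and $u_*$, with the same $\Gamma=-nx/|x|^2$. We have
\[
|a(Y)-a(\Gamma)|\,|\Gamma|\le C(|Y|+|\Gamma|)^N|Y-\Gamma|\qquad\text{for all }Y\in\R^n.
\]
In view of \eqref{Gamma}, it follows that $\int_\Hs|a(\nabla u)-a(\nabla u_*)|\,|\nabla\eta_R|\dd x\to0$ as $R\to\infty$.

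Test both equations with $\eta_R\arctan(u-u_*)$, which vanishes on $\Bd$, and subtract. By \eqref{mono},
\[
2^{2-n}\int_\Hs\eta_R\frac{|\nabla(u-u_*)|^n}{1+(u-u_*)^2}\dd x\le\frac\pi2\int_\Hs|a(\nabla u)-a(\nabla u_*)|\,|\nabla\eta_R|\dd x\longrightarrow0.
\]
Hence $u-u_*$ is constant. It is zero on $\Bd$, so $u=u_*$. \qed

\appendix
\section{\textbf{Approximation in $\W$}}\label{app}

The following routine lemma was used in Proposition \ref{remainder}. See \cite{BCM} for the corresponding density result on $\R^n$.

\begin{lemma}\label{density}
Let $w\in\W$ and let $f$ be a probability density on $\R^N$ with $\int|w|f\dd x'<\infty$. There are $\phi_k\in C_c^\infty(\overline\Hs)$ such that
\[
\int_{\R^N}|\phi_k-w|f\dd x'\to0,\qquad\nabla\phi_k\to\nabla w\ \text{ a.e.},\qquad E(\phi_k)\to E(w).
\]
\end{lemma}

\begin{proof}
We approximate $w$ in the norm $\|\cdot\|_{\mu_n}+\|\cdot\|_{L^1(f\,\mathrm dx')}$. The truncations of $w$ converge to $w$ by dominated convergence, so we may assume that $w$ is bounded. Then $\eta_Rw\to w$, because
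\[
\int_\Hs\big(|\nabla\eta_R|^n+|\nabla\eta_R|^2|\nabla U|^{n-2}\big)\dd x\le\frac C{\log R}\qquad(R\ge2).
\]
So we may also assume that $w$ has bounded support. The mollifications of its even extension converge in $W^{1,n}$, are uniformly bounded, and are supported in a fixed ball. Their traces converge boundedly in measure. They therefore converge in the above norm.

Finally, pass to a subsequence whose gradients converge a.e. By \eqref{Rn}, $K_n(x,\nabla\phi_k)$ is dominated by $C(|\nabla\phi_k|^n+|\nabla U|^{n-2}|\nabla\phi_k|^2)$, which converges in $L^1(\Hs)$. Hence $E(\phi_k)\to E(w)$.
\end{proof}

\end{document}
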